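\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hs}{{\mathrm H}}
\newcommand{\ks}{{\mathrm K}}
\newcommand{\A}{\mathcal A}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Modified scattering beyond small data]{Modified scattering beyond small data: Vlasov--Riesz, Hartree, and their coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp decay and modified scattering for large solutions of the Hartree equation, the Vlasov--Riesz equation and the Vlasov--Hartree system in three dimensions, with repulsive potential $\lambda|x|^{-\alpha}$. For every $\lambda>0$ and every smooth localized datum, without symmetry, this holds once $\alpha$ is below a threshold inversely proportional to $\lambda$ and to the squared size of the datum. The proof rests on a maximum principle for the rescaled densities. As $\alpha\to0$ the number of long-range corrections diverges, and we identify their total effect: the asymptotic velocity distribution converges to the logarithmic aggregation flow at time $|\lambda|$. For attractive interactions, the blow-up time of this flow is the exact threshold for decay uniform in $\alpha$. The estimates also cover the logarithmic potential. Finally, for Vlasov--Riesz and every $0<\alpha<1$, we prove sharp decay and modified scattering for all spherically symmetric data and their nonsymmetric perturbations.
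\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns large solutions of three mean-field equations on $\R^3$ whose interaction is
\[
V_\alpha(x)=\lambda|x|^{-\alpha},\qquad 0<\alpha<1 .
\]
The first is the Vlasov--Riesz equation
\begin{equation}\label{VR}
\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=-\nabla V_\alpha*\rho,\qquad \rho=\int f^2\,dv .
\end{equation}
The second is the Hartree equation
\begin{equation}\label{H}
i\partial_tu+\tfrac12\Delta u=\phi u,\qquad \phi=V_\alpha*|u|^2 .
\end{equation}
The third is the Vlasov--Hartree system, in which the two sources are exchanged:
\begin{equation}\label{VH}
\begin{aligned}
\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf&=0,&\qquad F&=-\nabla V_\alpha*|u|^2,\\
i\partial_tu+\tfrac12\Delta u&=\phi u,&\qquad \phi&=V_\alpha*\rho .
\end{aligned}
\end{equation}
They model a collisionless gas, a Bose--Einstein condensate and a Bose--Fermi mixture \cite{CMP}. As in \cite{HX2}, $f$ is real and $f^2$ is the phase-space density. The interaction is repulsive when $\lambda>0$.

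The equations are autonomous, and it is convenient to prescribe the data at $t=1$. Throughout, $u(1)=u_0\in\mathcal S(\R^3)$ and $f(1)=f_0\in C_c^\infty(\R^6)$. Solutions are understood to stay in these classes, locally uniformly in time.

Our aim is to go beyond the perturbative theory of these models. We show that, along the free rays, a repulsive field cannot build up compression over long times. This replaces the assumption that its accumulated effect is small.

\subsection{Long-range scattering and previous work}
On the scale $x\sim t$ the potential has size $t^{-\alpha}$, which is not integrable for $\alpha\le1$. The free asymptotics must then be corrected. For small data this was done at $\alpha=1$ by Hayashi--Naumkin \cite{HN98} for Hartree, and by Choi--Kwon \cite{CK} and Ionescu--Pausader--Wang--Widmayer \cite{IPWW} for Vlasov--Poisson. The range $1/2<\alpha<1$ is treated in \cite{HN01,HP,HX1}. Ginibre--Velo \cite{GV} constructed modified wave operators for Hartree for all $0<\alpha\le1$.

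Huang--Xie \cite{HX2} recently proved small-data modified scattering for all three models when $0<\alpha\le1/2$. They found that a single system for an action and a density generates all of the roughly $1/\alpha$ corrections. Their argument does not use the sign of $\lambda$, and it requires smallness in a norm with about $1/\alpha$ derivatives or weights.

Much less is available for large repulsive solutions. Pseudoconformal identities give decay at non-optimal rates \cite{HO,IR,Pe}; see \cite{Cav} for Vlasov--Hartree. For Vlasov--Poisson, Horst \cite{Ho} and Pankavich \cite{Pa1} obtained sharp asymptotics in spherical symmetry, and Pankavich \cite{Pa2} derived modified scattering from an assumed decay of the field. The symmetric results use Newton's shell theorem, which has no analogue for $\alpha<1$.

\subsection{Main results}
We use the rescaled densities
\[
m_\hs(t,y)=t^3|u(t,ty)|^2,\qquad m_\ks(t,y)=t^3\rho(t,ty).
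\]
Following \cite{HX2}, $k\in\{\hs,\ks\}$ is a component of the model and $j$ is the component that generates its field. Thus $j=k$ in \eqref{VR} and \eqref{H}, while $j\ne k$ in \eqref{VH}. The size of the data is
\begin{equation}\label{R}
R^2=\|e^{-i|x|^2/2}u_0\|_{H^4}^2+\int_{\R^3}\|f_0(y,y+\eta)\|_{H^4_y}^2\,d\eta ,
\end{equation}
where an absent component is omitted. Put $L=\lfloor1/\alpha\rfloor-1$ and $\Lambda_\beta(t)=\int_1^ts^{-\beta}ds$, and define
\begin{equation}\label{Theta}
\Theta_k(t,y)=\sum_{n=0}^L\Lambda_{(n+1)\alpha}(t)\,\theta_{k,n}(y),\qquad
\mathfrak r_\alpha(t)=t^{-\alpha}\big(1+\Lambda_{(L+1)\alpha}(t)\big).
\end{equation}
The rate $\mathfrak r_\alpha$ tends to zero. The coefficients $\theta_{k,n}$ are computed from the limits $m_{k,\infty}=\lim_{t\to\infty}m_k(t)$ by the recursion of \cite{HX2}, recalled in \eqref{rec}.

In the first three theorems $c_0$ and $C_0$ are \emph{absolute} positive constants. We begin with Hartree.

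\begin{theorem}\label{thm:H}
Let $\lambda>0$, $0<\alpha\le1/2$ and $\lambda\alpha R^2\le c_0$. Then \eqref{H} has a unique global solution, and
\begin{equation}\label{decayH}
\|u(t)\|_{L^\infty}\le C_0R\,t^{-3/2}.
\end{equation}
There is a profile $h_\infty\in\bigcap_NH^N$ with $|h_\infty|^2=m_{\hs,\infty}$ such that, for $2\le p\le\infty$,
\begin{equation}\label{asH}
\Big\|u(t,x)-t^{-3/2}e^{i|x|^2/(2t)}e^{-i\Theta_\hs(t,x/t)}h_\infty(x/t)\Big\|_{L^p}\les t^{-\frac32+\frac3p}\,\mathfrak r_\alpha(t).
\end{equation}
\end{theorem}

The kinetic statement is parallel.

\begin{theorem}\label{thm:VR}
Let $\lambda>0$, $0<\alpha\le1/2$ and $\lambda\alpha R^2\le c_0$. Then \eqref{VR} has a unique global solution, and
\begin{equation}\label{decayK}
\|\rho(t)\|_{L^\infty}\le C_0^2R^2\,t^{-3}.
\end{equation}
There is a compactly supported Lipschitz profile $f_\infty$ with $\int f_\infty^2\,d\eta=m_{\ks,\infty}$ such that
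\begin{equation}\label{asK}
\Big\|f(t,x,v)-f_\infty\Big(\frac xt,\;x-tv-\nabla_y\Theta_\ks\Big(t,\frac xt\Big)\Big)\Big\|_{L^2\cap L^\infty}\les\mathfrak r_\alpha(t).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:VH}
Let $\lambda>0$, $0<\alpha\le1/2$ and $\lambda\alpha R^2\le c_0$. Then \eqref{VH} has a unique global solution, and \eqref{decayH}--\eqref{asK} all hold.
\end{theorem}

Thus \emph{every} datum scatters, at \emph{every} repulsive coupling, when the interaction has sufficiently long range. The quantity $\lambda\alpha R^2$ measures the force over one dyadic time interval. Its accumulated effect is measured by $\lambda R^2$, which is unrestricted.

We can describe that effect. Let $K_0(z)=z/|z|^2$, and consider the logarithmic aggregation flow
\begin{equation}\label{flow}
\partial_\sigma\mu_k+\sgn(\lambda)\dv\big(\mu_k\,K_0*\mu_j\big)=0,\qquad
\mu_\hs(0)=|\widehat u_0|^2,\quad \mu_\ks(0)=\int f_0^2\,dx .
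\end{equation}
Let $\sigma_*$ be the lifespan of its smooth solution. It is infinite when $\lambda>0$ (Lemma \ref{lem:flow}).

\begin{theorem}\label{thm:limit}
Fix $\lambda\ne0$ and data of any size for one of the three models.
\begin{enumerate}
\item If $|\lambda|<\sigma_*$, then for all small $\alpha>0$ the solution is global and satisfies \eqref{asH}, \eqref{asK} for the components present. The densities $m_k$ are bounded uniformly in $t$ and $\alpha$, and
\[
\sup_{t\ge1/\alpha}\big\|m_k(t)-\mu_k\big(|\lambda|(1-t^{-\alpha})\big)\big\|_{L^1\cap L^\infty}\le C\alpha\log(1/\alpha),
\]
with $C$ independent of $\alpha$. In particular $m_{k,\infty}\to\mu_k(|\lambda|)$ as $\alpha\to0$.
\item If $|\lambda|\ge\sigma_*$, then for every $D$ and all small $\alpha>0$ there is no global solution with $\sup_{t,k}\|m_k(t)\|_{L^\infty}\le D$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $M_k=\int\mu_k$. Symmetrizing the interaction gives
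\[
\frac d{d\sigma}\sum_k\int|y|^2\mu_k\,dy=\sgn(\lambda)\sum_kM_kM_j .
\]
For $\lambda>0$ the variance of the limiting distribution can therefore exceed the initial one by an arbitrarily large factor. For $\lambda<0$ we get $\sigma_*<\infty$ whenever the interaction is nontrivial. So Theorems \ref{thm:H}--\ref{thm:VH} fail for attractive forces, even with $|\lambda|$ in the hypothesis, and no argument blind to the sign can prove them.
\end{remark}

The estimates are uniform down to the logarithmic potential, where infinitely many corrections would be needed. Let $\Phi_k(t,y)$ be the potential acting on the component $k$ at $x=ty$. Its action $\theta_k$ and the associated flow $Y_{k,t}$ are defined by
\begin{equation}\label{HJ}
\partial_t\theta_k-\frac{|\nabla\theta_k|^2}{2t^2}=\Phi_k,\quad\theta_k(1)=0,\qquad
\partial_tY_{k,t}=-t^{-2}\nabla\theta_k(t,Y_{k,t}),\quad Y_{k,1}=\mathrm{id}.
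\end{equation}
Set $\mathcal U_tb=\big(b/\sqrt{\det\nabla Y_{\hs,t}}\big)\circ Y_{\hs,t}^{-1}$ and $\mathcal T_t(y,\eta)=\big(Y_{\ks,t}(y),\nabla Y_{\ks,t}(y)^{-\mathsf T}\eta\big)$.

\begin{theorem}\label{thm:log}
Replace $V_\alpha$ by $-\kappa\log|x|$, where $\kappa>0$ and $\kappa R^2\le c_0$. Then each of the three models has a global solution satisfying \eqref{decayH}, \eqref{decayK} for the components present. The solutions of \eqref{HJ} are global, and there are profiles $b_\hs\in L^2$ and $b_\ks\in L^2\cap L^\infty$ such that
\begin{align*}
\big\|u(t,x)-t^{-3/2}e^{i|x|^2/(2t)}e^{-i\theta_\hs(t,x/t)}(\mathcal U_tb_\hs)(x/t)\big\|_{L^2}&\les t^{-1/2},\\
\big\|f(t,x,v)-(b_\ks\circ\mathcal T_t^{-1})\big(x/t,\;tv-x+\nabla\theta_\ks(t,x/t)\big)\big\|_{L^2\cap L^\infty}&\les t^{-1/2}.
\end{align*}
\end{theorem}

Our last result concerns Vlasov--Riesz and imposes no relation between $\alpha$, $\lambda$ and the size of the data.

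\begin{theorem}\label{thm:radial}
Let $\lambda>0$ and $0<\alpha<1$. Let $\mathcal G$ be the set of data for which \eqref{VR} has a global solution with
\begin{equation}\label{crit}
\limsup_{t\to\infty}\;t^2\|\nabla_xF(t)\|_{L^\infty}<\frac{1-\alpha}{24(1+\alpha)} .
\end{equation}
\begin{enumerate}
\item For $f_0\in\mathcal G$, the asymptotics \eqref{asK} hold, and
\[
\|\rho(t)\|_{L^\infty}\les t^{-3},\qquad\|F(t)\|_{L^\infty}\les t^{-1-\alpha},\qquad\|\nabla_xF(t)\|_{L^\infty}\les t^{-2-\alpha}.
\]
\item $\mathcal G$ contains every spherically symmetric datum, that is, every $f_0$ with $f_0(Ox,Ov)=f_0(x,v)$ for all $O\in O(3)$.
\item Among data supported in any fixed ball, $\mathcal G$ is open for the $L^\infty$ norm.
\end{enumerate}
\end{theorem}

These results do not settle the full large-data problem. At fixed $\alpha$, Theorems \ref{thm:H}--\ref{thm:VH} still restrict $R$, and we do not know whether every datum belongs to $\mathcal G$.

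\subsection{Organization}
Section \ref{sec:pre} contains the preliminary estimates and the Riccati lemma behind the maximum principle. Section \ref{sec:idea} writes all three models as one system of beams. Section \ref{sec:boot} proves global bounds and convergence of the profiles. Section \ref{sec:exp} expands the action and proves Theorems \ref{thm:H}--\ref{thm:VH} and \ref{thm:log}. Theorems \ref{thm:limit} and \ref{thm:radial} are proved in Sections \ref{sec:limit} and \ref{sec:radial}.

\section{Notation and preliminaries}\label{sec:pre}
\subsection{Notation and function spaces}
We write $X_N=W^{N,1}\cap W^{N,\infty}$. The Fourier transform is unitary, and $|A|$ is the operator norm of a matrix. The symbol $\les$ allows dependence on the parameters and the data, but not on time.

Fix $\alpha_*<1$ and let $0\le\alpha\le\alpha_*$. We take $\alpha_*=1/2$, except in Section \ref{sec:radial} where $\alpha_*=\alpha$. Unless stated otherwise, $C$ and $C_N$ depend only on $\alpha_*$ and on the indicated index. Put
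\[
K_\alpha(z)=\frac z{|z|^{2+\alpha}},\qquad \gamma=\frac{1+\alpha_*}{1-\alpha_*},\qquad\delta=\frac1{24\gamma}.
\]
For $\alpha>0$ let $\kappa=\lambda\alpha$, so that $-\nabla V_\alpha=\kappa K_\alpha$. The case $\alpha=0$ refers to the potential $-\kappa\log|x|$.

\subsection{Product and convolution estimates}
We use the Moser inequality \cite[Chapter 13, \S3]{Ta}: for $|\beta|+|\beta'|\le N$,
\begin{equation}\label{moser}
\|\partial^\beta p\,\partial^{\beta'}q\|_{L^2}\le C_N\big(\|p\|_{L^\infty}\|q\|_{H^N}+\|q\|_{L^\infty}\|p\|_{H^N}\big).
\end{equation}

\begin{lemma}\label{lem:kernel}
We have
\[
\|K_\alpha*q\|_{W^{N+1,\infty}}\le C_N\|q\|_{X_N},\qquad\|\nabla K_\alpha*q\|_{H^N}\le C_N\big(\|q\|_{L^1}+\|q\|_{H^N}\big).
\]
If $q\ge0$, the matrix $A=\nabla K_\alpha*q$ is symmetric, and pointwise
\begin{equation}\label{pinch}
\tr A=(1-\alpha)\,|y|^{-2-\alpha}*q,\qquad |A|\le\gamma\tr A .
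\end{equation}
\end{lemma}
\begin{proof}
The matrix $\nabla K_\alpha(z)=|z|^{-2-\alpha}\big(I-(2+\alpha)z\otimes z/|z|^2\big)$ has eigenvalues $|z|^{-2-\alpha}(1,1,-1-\alpha)$. This gives \eqref{pinch}. Both $K_\alpha$ and $\nabla K_\alpha$ lie in $L^1+L^\infty$, which gives the first bound. The symbol of $\nabla K_\alpha*$ is bounded by $C|\xi|^{\alpha-1}$. It is square integrable on the unit ball and bounded outside it, which gives the second.
\end{proof}

\subsection{A damped Riccati equation}
\begin{lemma}\label{lem:ric}
Let $A(\tau)$ be a continuous family of symmetric $3\times3$ matrices on $[0,T]$, and let
\[
S'+S+S^2=A,\qquad S(0)=0 .
\]
\begin{enumerate}
\item If $|A|\le1/4$, then $S$ exists on $[0,T]$ and $|S(\tau)|\le\int_0^\tau e^{-(\tau-s)/2}|A(s)|\,ds$.
\item If $|A|\le\delta$ and $|A|\le\gamma\tr A$, then for all $0\le s\le\tau\le T$,
\[
\int_s^\tau\tr S\ \ge\ \frac12\int_s^\tau\tr A-1\ \ge\ -1 .
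\]
\end{enumerate}
\end{lemma}
\begin{proof}
The solution is symmetric. As long as $|S|\le1/2$ we have
\begin{equation}\label{ric1}
|S|'+\tfrac12|S|\le|A| .
\end{equation}
This gives the bound in (1), whose right side is less than $1/2$. So the bound persists.

In case (2) we have $|S|\le2\delta$, and integrating \eqref{ric1} gives $\int_s^\tau|S|\le4\delta+2\gamma\int_s^\tau\tr A$. Since $\tr S^2\le6\delta|S|$,
\[
\int_s^\tau\tr S^2\le24\delta^2+12\gamma\delta\int_s^\tau\tr A\le\delta+\frac12\int_s^\tau\tr A .
\]
Now take the trace of the equation and integrate. Using $|\tr S|\le6\delta$ for the boundary terms, we get $\int_s^\tau\tr S\ge\frac12\int_s^\tau\tr A-13\delta$, and $13\delta<1$.
\end{proof}

Part (2) assumes no integrability of $A$ in time. The compression caused by $S^2$ is absorbed by the expansion caused by $\tr A$.

\section{A common beam structure for long-range dynamics}\label{sec:idea}
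\subsection{Profiles along free rays}
Let $\tau=\log t$. Functions of $t$ are also viewed as functions of $\tau$, and a prime denotes $d/d\tau$. Define
\[
g_\hs(t,y)=t^{3/2}e^{-it|y|^2/2}u(t,ty),\qquad g_\ks(t,y,\eta)=f(t,ty,y+\eta/t).
\]
Then $m_\hs=|g_\hs|^2$ and $m_\ks=\int g_\ks^2\,d\eta$, and the equations become
\[
i\partial_tg_\hs+\frac1{2t^2}\Delta g_\hs=\Phi_\hs g_\hs,\qquad
\partial_tg_\ks+\frac\eta{t^2}\cdot\nabla_yg_\ks+E_\ks\cdot\nabla_\eta g_\ks=0 ,
\]
where
\begin{equation}\label{E}
E_k=-\nabla_y\Phi_k=\kappa e^{-\alpha\tau}K_\alpha*m_j .
\end{equation}
In logarithmic time the kinetic characteristics solve the damped equation $Y''+Y'=E_\ks(\tau,Y)$, with $\eta=tY'$.

\subsection{The beam system}
If $\theta_\hs$ solves \eqref{HJ}, then $w=-\nabla\theta_\hs/t$ and $a=e^{i\theta_\hs}g_\hs$ satisfy
\begin{equation}\label{beam}
\begin{aligned}
\partial_\tau w+w\cdot\nabla w+w&=E_k,&\qquad w|_{\tau=0}&=\zeta,\\
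\partial_\tau a+w\cdot\nabla a+\tfrac12(\dv w)\,a&=\tfrac{i\hbar}2e^{-\tau}\Delta a ,
\end{aligned}
\end{equation}
with $k=\hs$, $\hbar=1$ and $\zeta=0$. This is the phase--amplitude splitting of \cite{GV,Gr,HX2}.

The kinetic component is a superposition of such beams. Let $I_\ks$ be a ball centered at $0$ that contains the $\eta$-support of $g_\ks(1)$. For $\zeta\in I_\ks$, solve \eqref{beam} with $k=\ks$, $\hbar=0$ and $a|_{\tau=0}=g_\ks(1,\cdot,\zeta)$. The integral curves of $w^\zeta$ are the characteristics with initial momentum $\zeta$, and $|a^\zeta|^2$ is the push-forward of $g_\ks^2(1,\cdot,\zeta)$ along them. The phase-space flow preserves volume, so
\[
m_\ks=\int_{I_\ks}|a^\zeta|^2\,d\zeta .
\]

Let $I_\hs$ be one point of mass one, and let $I$ be the disjoint union of the sets $I_k$ present in the model. All three models then become the system \eqref{beam} for a family $(a^\iota,w^\iota)_{\iota\in I}$, closed by \eqref{E} and $m_k=\int_{I_k}|a^\iota|^2d\iota$. We write $w_k$ for the velocity of the beam with $\zeta=0$ in the component $k$, and set
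\begin{gather*}
\A_N=\Big(\int_I\|a^\iota\|_{H^N}^2d\iota\Big)^{1/2},\qquad
\A_\infty=\Big(\int_I\|a^\iota\|_{L^\infty}^2d\iota\Big)^{1/2},\\
\epsilon=\sup_\iota\|\nabla w^\iota\|_{L^\infty},\qquad
\sigma(\tau)=|\kappa|\int_0^\tau e^{-\alpha s}ds .
\end{gather*}
Thus $\A_4(0)=R$, and $\A_0$ is conserved. For $\alpha>0$ we have $\sigma=|\lambda|(1-t^{-\alpha})\le|\lambda|$. We abbreviate $\max_k\|\nabla E_k\|_{L^\infty}$ to $\|\nabla E\|_{L^\infty}$.

Along an integral curve of $w^\iota$, the matrix $S=\nabla w^\iota$ solves
\begin{equation}\label{ricw}
S'+S+S^2=\nabla E_k,\qquad S(0)=0 .
\end{equation}
In particular $\nabla w^\iota$ is symmetric.

\begin{lemma}\label{lem:local}
The beam system has a unique maximal solution for which $w^\iota-e^{-\tau}\zeta\in L^6$, and for which $\A_N$ and $\sup_\iota\|\nabla w^\iota\|_{H^N}$ are locally bounded for every $N$. It continues as long as these two quantities stay bounded for $N=4$. It yields a solution of the model and of \eqref{HJ}, with $\nabla\theta_k=-tw_k$. For $\alpha>0$, solutions of the model are unique.
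\end{lemma}
\begin{proof}
Given $(a,w)$, compute $E$ from $a$ and solve \eqref{beam} with the transporting velocity frozen. The operators $w\cdot\nabla+\frac12\dv w$ and $i\Delta$ are skew-adjoint. The energy estimates in the proof of Lemma \ref{lem:energy} below show that, for a short time, this map preserves a ball at level $N=4$ and propagates all higher levels.

For two inputs, $\|m-\tilde m\|_{L^1\cap L^2}\les\|a-\tilde a\|_{L^2(I;L^2)}$. By Lemma \ref{lem:kernel} and $\dot H^1\subset L^6$, the map is a contraction for the distance $\|a-\tilde a\|_{L^2(I;L^2)}+\sup_\iota\|\nabla(w^\iota-\tilde w^\iota)\|_{L^2}$. Polynomial weights are propagated because $w$ is bounded together with its derivatives.

Define $\theta_k$ by $\partial_t\theta_k=|w_k|^2/2+\Phi_k$ and $\theta_k(1)=0$. Since $\nabla w_k$ is symmetric, $\nabla\theta_k$ and $-tw_k$ have the same time derivative, so they agree. Reversing the computations above gives a solution of the model.

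For two solutions of the model with $\alpha>0$, the $L^2$ norm of their difference controls the difference of the densities in $L^1\cap L^2$. It therefore controls the difference of the potentials in $L^\infty$ and of the forces in $L^6$. Gr\"onwall's inequality in $L^2$ gives uniqueness.
\end{proof}

\subsection{The mechanism}
When $\nabla E$ is small the friction in \eqref{beam} dominates, and $w\approx E$. The density then follows an aggregation flow in the slow time $\sigma$. For $\kappa>0$ this flow has nonnegative divergence, so it cannot increase the density. Lemma \ref{lem:ric} shows that inertia does not destroy this property. Higher norms may grow, but only like a small power of $t$, and the factor $t^{-1}$ in the dispersive term absorbs that growth.

Bounding a kinetic density through a Jacobian goes back to Bardos--Degond \cite{BD}, who used integrability of the field. Aggregation flows are studied in \cite{BLR,CV}, and they are derived from Euler--Riesz at high friction in \cite{ACC}. A gradient flow also governs the large-time behavior of the logarithmic Schr\"odinger equation \cite{CG}.

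\section{Global bounds and profile convergence}\label{sec:boot}
\subsection{Common estimates}
In this subsection $\kappa$ may have either sign.

\begin{lemma}\label{lem:energy}
Suppose that $\|\nabla E\|_{L^\infty}\le1/4$ and $\A_0,\A_\infty\le B$ on $[0,T]$. Then, on $[0,T]$,
\begin{equation}\label{energy}
\int_0^\tau\epsilon\le CB^2\sigma(\tau),\qquad
\A_N+B\sup_\iota\|\nabla w^\iota\|_{H^N}\le\A_N(0)\exp\big(C_NB^2\sigma(\tau)\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\|m_j\|_{X_0}\le2B^2$, so $\|\nabla E\|_{L^\infty}\le CB^2\sigma'$. Lemma \ref{lem:ric}(1) and \eqref{ricw} give
\begin{equation}\label{eps}
\int_0^\tau\epsilon\le2\int_0^\tau\|\nabla E\|_{L^\infty},
\end{equation}
which proves the first bound.

Apply $\partial^\beta$, $|\beta|\le N$, to the equations for $a$ and $\nabla w$. Every commutator term has the form $\partial^{\beta_1}\nabla w\,\partial^{\beta_2}a$ or $\partial^{\beta_1}\nabla w\,\partial^{\beta_2}\nabla w$, with $|\beta_1|+|\beta_2|\le N$. By \eqref{moser}, there is $c=c_N\ge1$ such that
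\begin{align*}
\|a\|_{H^N}'&\le c\epsilon\|a\|_{H^N}+c\|a\|_{L^\infty}\|\nabla w\|_{H^N},\\
\|\nabla w\|_{H^N}'+\|\nabla w\|_{H^N}&\le c\epsilon\|\nabla w\|_{H^N}+c\,\sigma'B\A_N .
\end{align*}
In the second line we used Lemma \ref{lem:kernel} and $\|m_j\|_{L^1}+\|m_j\|_{H^N}\le C_NB\A_N$. Let $W$ solve
\begin{equation}\label{W}
W'+W=c\epsilon W+c\,\sigma'B\A_N,\qquad W(0)=0 .
\end{equation}
Then $\|\nabla w^\iota\|_{H^N}\le W$ for every $\iota$, and Cauchy--Schwarz in $\iota$ gives $\A_N'\le c\epsilon\A_N+cBW$. The damping in \eqref{W} cancels the last term:
\[
(\A_N+cBW)'\le\big(c\epsilon+c^2B^2\sigma'\big)(\A_N+cBW).
\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

Let $C_S\ge1$ be such that $\|a\|_{L^\infty}+\|\Delta a\|_{L^\infty}\le C_S\|a\|_{H^4}$.

\begin{lemma}\label{lem:amp}
Suppose that $\|\nabla E\|_{L^\infty}\le1/4$ on $[0,T]$. Suppose also that, for some $G\ge1$, along every integral curve of every $w^\iota$,
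\begin{equation}\label{G}
\exp\Big(-\frac12\int_s^\tau\dv w^\iota\Big)\le G,\qquad0\le s\le\tau\le T .
\end{equation}
Put $B=4C_SGR$. If $C_4|\kappa|B^2\le1/8$, then $\A_\infty\le B$ on $[0,T]$.
\end{lemma}
\begin{proof}
Integrating the amplitude equation along the flow gives
\begin{equation}\label{max}
\|a^\iota(\tau)\|_{L^\infty}\le G\Big(\|a^\iota(0)\|_{L^\infty}+\frac\hbar2\int_0^\tau e^{-s}\|\Delta a^\iota(s)\|_{L^\infty}ds\Big).
\end{equation}
As long as $\A_\infty\le B$, Lemma \ref{lem:energy} and $\sigma\le|\kappa|\tau$ give $\A_4\le Re^{\tau/8}$. Taking the $L^2(I)$ norm in \eqref{max}, we get $\A_\infty\le C_SGR(1+\frac47)\le B/2$. The claim follows by continuity.
\end{proof}

\subsection{The repulsive bootstrap}
\begin{proposition}\label{prop:global}
There is an absolute constant $c_0>0$ with the following property. If $0\le\alpha\le1/2$, $\kappa>0$ and $\kappa R^2\le c_0$, then the beam solution is global. With $B=4C_Se^{1/2}R$, it satisfies
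\[
\|\nabla E\|_{L^\infty}\le\delta,\qquad\A_\infty\le B,\qquad\A_4+B\sup_\iota\|\nabla w^\iota\|_{H^4}\le Re^{\tau/8}.
\]
\end{proposition}
\begin{proof}
Suppose that $\|\nabla E\|_{L^\infty}\le\delta$ on $[0,T]$. Since $\kappa m_j\ge0$, the matrix $\nabla E_k$ satisfies $|\nabla E_k|\le\gamma\tr\nabla E_k$ by \eqref{pinch}. Lemma \ref{lem:ric}(2) and \eqref{ricw} then give \eqref{G} with $G=e^{1/2}$, whatever the value of $T$.

For small $c_0$, Lemma \ref{lem:amp} gives $\A_\infty\le B$. Hence
\[
\|\nabla E\|_{L^\infty}\le C\kappa B^2\le\delta/2 .
\]
This improved bound also holds at $\tau=0$, so it holds throughout the lifespan. Lemmas \ref{lem:energy} and \ref{lem:local} give the remaining assertions.
\end{proof}

This proves \eqref{decayH} and \eqref{decayK}, with $C_0=4C_Se^{1/2}$.

\subsection{Convergence of the profiles}
We return to either sign and now assume $\alpha>0$.

\begin{lemma}\label{lem:decay}
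Under the hypotheses of Lemma \ref{lem:energy}, for every $N$,
\begin{equation}\label{decay}
\A_N\le C,\qquad\sup_\iota\|w^\iota-e^{-\tau}\zeta\|_{W^{N,\infty}}\le C\alpha e^{-\alpha\tau}.
\end{equation}
Moreover,
\begin{equation}\label{cont}
\partial_\tau m_k+\dv(m_kw_k)=-e^{-\tau}\dv\mathcal J_k,\qquad\|m_k\|_{X_N}+\|\mathcal J_k\|_{X_N}\le C .
\end{equation}
Here $C$ depends on $N,\lambda,B,\alpha_*$ and the data, but not on $\alpha$ or $T$.
\end{lemma}
\begin{proof}
Since $\sigma\le|\lambda|$, Lemma \ref{lem:energy} bounds all $\A_N$ and $\int\epsilon$. Thus $m_k$ is bounded in every $X_N$, and $\|E_k\|_{W^{N,\infty}}\le C\alpha e^{-\alpha\tau}$. Equation \eqref{W} gives
\[
W\le C\int_0^\tau e^{-(\tau-s)}\alpha e^{-\alpha s}ds\le C\alpha e^{-\alpha\tau}.
\]
Along the flow, $\tilde w=w-e^{-\tau}\zeta$ solves $\tilde w'+\tilde w=E_k$ with zero data, so it obeys the same bound in $L^\infty$. This proves \eqref{decay}.

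The continuity equation holds with
\[
\mathcal J_\hs=\operatorname{Im}(\bar a\nabla a),\qquad\mathcal J_\ks=\int_{I_\ks}|a^\zeta|^2d^\zeta\,d\zeta,\qquad d^\zeta=e^\tau(w^\zeta-w_\ks).
\]
The field $d^\zeta$ solves $\partial_\tau d+w^\zeta\cdot\nabla d+d\cdot\nabla w_\ks=0$ with $d|_{\tau=0}=\zeta$. By \eqref{decay}, the $W^{N,\infty}$ norms of $\nabla w^\zeta$ and $\nabla w_\ks$ have bounded time integrals. So $d^\zeta$ is bounded in $W^{N,\infty}$, and the bounds on $\mathcal J_k$ follow.
\end{proof}

The corrected profiles are
\[
h_\hs=e^{i\theta_\hs}g_\hs,\qquad h_\ks(t,y,\eta)=g_\ks(t,y,\eta-\nabla\theta_\ks).
\]
The first is the amplitude of the Hartree beam. Along a kinetic characteristic, $\eta=e^\tau(Y'-w_\ks(\tau,Y))$ satisfies $\eta'=-\nabla w_\ks\,\eta$. Therefore
\begin{equation}\label{hK}
\partial_\tau h_\ks+(w_\ks+e^{-\tau}\eta)\cdot\nabla_yh_\ks-(\nabla w_\ks\,\eta)\cdot\nabla_\eta h_\ks=0 .
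\end{equation}

\begin{proposition}\label{prop:conv}
Suppose that $\alpha>0$ and that the hypotheses of Lemma \ref{lem:energy} hold for all $\tau\ge0$. Then there are limits $m_{k,\infty}$ and $h_{k,\infty}$ such that, for every $N$,
\[
\|m_k-m_{k,\infty}\|_{X_N}+\|h_\hs-h_{\hs,\infty}\|_{H^N}+\|h_\ks-h_{\ks,\infty}\|_{L^\infty}\les t^{-\alpha}.
\]
The functions $h_\ks(t)$ are uniformly Lipschitz and are supported in a fixed ball.
\end{proposition}
\begin{proof}
By \eqref{beam} and Lemma \ref{lem:decay}, $\partial_\tau m_k$ and $\partial_\tau h_\hs$ are $O(e^{-\alpha\tau})$ in the stated norms. Along the characteristics of \eqref{hK} we have $|\eta|'\le\epsilon|\eta|$ and $|y|'\le\|w_\ks\|_{L^\infty}+e^{-\tau}|\eta|$. So the support stays in a fixed ball. On that ball, the coefficients of \eqref{hK} and their first derivatives are $O(e^{-\alpha\tau})$. Hence $\nabla_{y,\eta}h_\ks$ is bounded, and $\partial_\tau h_\ks=O(e^{-\alpha\tau})$. Integration in $\tau$ proves the proposition.
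\end{proof}

\section{Action expansions and modified scattering}\label{sec:exp}
\subsection{The recursive expansion}
The recursion of Huang--Xie \cite{HX2} starts from $m_{k,0}=m_{k,\infty}$ and reads
\begin{equation}\label{rec}
\begin{aligned}
m_{k,n}&=-\frac1{n\alpha}\dv\sum_{\ell+\ell'=n-1}m_{k,\ell}\Gamma_{k,\ell'}&&(1\le n\le L),\\
\theta_{k,n}&=V_\alpha*m_{j,n}+\frac12\sum_{\ell+\ell'=n-1}\Gamma_{k,\ell}\cdot\Gamma_{k,\ell'}&&(0\le n\le L),\\
\Gamma_{k,n}&=\frac{\nabla\theta_{k,n}}{1-(n+1)\alpha}&&(0\le n<L).
\end{aligned}
\end{equation}
Their justification of it is stated for small solutions, so we include the argument. It is short here because all derivatives are bounded.

\begin{proposition}\label{prop:exp}
Under the hypotheses of Proposition \ref{prop:conv}, there are real functions $\theta_{k,\infty}\in\bigcap_NW^{N,\infty}$ such that $\|\theta_k-\Theta_k-\theta_{k,\infty}\|_{W^{N,\infty}}\les\mathfrak r_\alpha(t)$ for every $N$.
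\end{proposition}
\begin{proof}
Remainders are measured in every $X_N$ for densities, and in every $W^{N,\infty}$ for actions. Convolution with $V_\alpha$ maps the first space to the second. Let $\omega_n=t^{-1}(1+\Lambda_{(n+1)\alpha})$. This is comparable to $t^{-(n+1)\alpha}$, unless $(n+1)\alpha=1$, in which case it equals $t^{-1}(1+\log t)$. We prove, for $0\le n\le L$ and for all components together,
\begin{align}
t^{-1}\nabla\theta_k&=\sum_{\ell<n}t^{-(\ell+1)\alpha}\Gamma_{k,\ell}+O(\omega_n),\label{i}\\
m_k&=\sum_{\ell\le n}t^{-\ell\alpha}m_{k,\ell}+O(\omega_n),\label{ii}\\
\partial_t\theta_k&=\sum_{\ell\le n}t^{-(\ell+1)\alpha}\theta_{k,\ell}+O(t^{-\alpha}\omega_n).\label{iii}
\end{align}
For $n=0$, \eqref{i} follows from \eqref{decay}. Suppose that \eqref{i} holds at order $n$ and, if $n\ge1$, that \eqref{ii} holds at order $n-1$. Then \eqref{cont} gives
\[
t\partial_tm_k=\sum_{\ell+\ell'\le n-1}t^{-(\ell+\ell'+1)\alpha}\dv(m_{k,\ell}\Gamma_{k,\ell'})+O(\omega_n).
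\]
Integrating from $t$ to infinity proves \eqref{ii} at order $n$. Now insert \eqref{i} and \eqref{ii} into
\[
\partial_t\theta_k=\tfrac12|t^{-1}\nabla\theta_k|^2+t^{-\alpha}V_\alpha*m_j .
\]
This gives \eqref{iii}. If $n<L$, integrating \eqref{iii} from the initial time and taking a gradient gives \eqref{i} at order $n+1$.

At $n=L$ we obtain $\partial_t(\theta_k-\Theta_k)=O(t^{-\alpha}\omega_L)$. Since $(L+2)\alpha>1$, we have $\int_t^\infty s^{-\alpha}\omega_L\,ds\les\mathfrak r_\alpha(t)$, which proves the proposition.
\end{proof}

\subsection{Modified scattering for the three models}\label{sec:scatter}
\begin{proof}[Proof of Theorems \ref{thm:H}, \ref{thm:VR} and \ref{thm:VH}]
Proposition \ref{prop:global} gives global existence and decay, and it verifies the hypotheses of Proposition \ref{prop:conv}. By construction,
\[
u=t^{-3/2}e^{i|x|^2/(2t)}\big(e^{-i\theta_\hs}h_\hs\big)(t,x/t),\qquad
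f=h_\ks\big(t,x/t,\;tv-x+\nabla\theta_\ks(t,x/t)\big).
\]
Set
\[
h_\infty=e^{-i\theta_{\hs,\infty}}h_{\hs,\infty},\qquad f_\infty(y,\eta)=h_{\ks,\infty}\big(y,\nabla\theta_{\ks,\infty}(y)-\eta\big).
\]
These profiles have densities $m_{\hs,\infty}$ and $m_{\ks,\infty}$. Propositions \ref{prop:conv} and \ref{prop:exp} give \eqref{asH} directly. Together with the uniform Lipschitz bound, they give \eqref{asK} in $L^\infty$. Both terms in \eqref{asK} are supported in sets of bounded measure, because $(x,v)\mapsto(x/t,tv-x+\nabla\Theta_\ks)$ preserves volume. The $L^2$ bound follows.
\end{proof}

\subsection{The logarithmic potential}
\begin{proof}[Proof of Theorem \ref{thm:log}]
Proposition \ref{prop:global} includes $\alpha=0$, so only the asymptotics remain. The unitary operator $\mathcal U_t$ is the propagator of the left side of the amplitude equation. Hence
\[
\|\partial_\tau(\mathcal U_t^{-1}h_\hs)\|_{L^2}=\tfrac12e^{-\tau}\|\Delta h_\hs\|_{L^2}\les e^{-7\tau/8},
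\]
which proves the first formula.

For the second, we have $\epsilon\le2\delta=1/36$ and $\|\nabla^2w_\ks\|_{L^\infty}\les e^{\tau/8}$. Thus $|\eta|\les e^{\tau/36}$ on the support of $h_\ks$. Along the characteristics of \eqref{hK},
\[
|\nabla_\eta h_\ks|'\le\tfrac1{36}|\nabla_\eta h_\ks|+e^{-\tau}|\nabla_yh_\ks|,\qquad
|\nabla_yh_\ks|'\le\tfrac1{36}|\nabla_yh_\ks|+Ce^{\tau/6}|\nabla_\eta h_\ks| ,
\]
with $C$ depending on the data. Gr\"onwall's inequality gives $|\nabla_\eta h_\ks|+e^{-\tau/3}|\nabla_yh_\ks|\les e^{\tau/36}$. In particular $|\eta||\nabla_yh_\ks|\les e^{\tau/2}$.

The map $\mathcal T_t$ is the volume-preserving flow of $(w_\ks,-\nabla w_\ks\,\eta)$, and the support of $h_\ks$ has constant measure. Therefore
\[
\|\partial_\tau(h_\ks\circ\mathcal T_t)\|_{L^2\cap L^\infty}=e^{-\tau}\|\eta\cdot\nabla_yh_\ks\|_{L^2\cap L^\infty}\les e^{-\tau/2}.
\]
Integration in $\tau$ finishes the proof.
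\end{proof}

\section{The limit $\alpha\to0$}\label{sec:limit}
Here $\lambda\ne0$ and the data are fixed. Constants may depend on them, but not on $\alpha$.

\subsection{The aggregation flow}
\begin{lemma}\label{lem:flow}
Equation \eqref{flow} has a unique maximal solution in $\bigcap_NX_N$. If $\sigma_*<\infty$, then $\max_k\|\mu_k\|_{X_0}$ is unbounded on $[0,\sigma_*)$. If $\lambda>0$, then $\sigma_*=\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:kernel}, the velocity is one derivative smoother than the density. Local existence and uniqueness follow by iteration, with differences measured in $X_0$. Leibniz's rule gives
\[
\frac d{d\sigma}\|\mu\|_{X_N}\le C_N\sum_{\ell=0}^N\|\mu\|_{X_\ell}\|\mu\|_{X_{N-\ell}} .
\]
For $N\ge1$ this is linear in the top norm, so the $X_0$ norm controls all others. If $\lambda>0$, then $\dv(K_0*\mu_j)\ge0$, and the $X_0$ norm does not increase.
\end{proof}

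Let $m_k^0$ be the densities of the free evolution, and put $\tau_0=\log(1/\alpha)$.

\begin{proposition}\label{prop:compare}
Fix $D\ge1$ and $\bar\sigma<\sigma_*$. There are $\alpha_0,B,C>0$ with the following property. Suppose that $0<\alpha\le\alpha_0$ and that the beam solution satisfies $\max_k\|m_k\|_{X_0}\le D$ on $[0,T]$. Then the hypotheses of Lemma \ref{lem:energy} hold on $[0,T]$, and on this interval
\begin{align}
\|m_k(\tau)-m_k^0(\tau)\|_{X_0}&\le C\alpha\tau_0&&\text{if }\tau\le\tau_0,\label{early}\\
\|m_k(\tau)-\mu_k(\sigma(\tau))\|_{X_0}&\le C\alpha\tau_0&&\text{if }\tau\ge\tau_0\text{ and }\sigma(\tau)\le\bar\sigma.\label{late}
\end{align}
\end{proposition}
\begin{proof}
We have $\|\nabla E\|_{L^\infty}\le CD\sigma'\le CD|\lambda|\alpha$, which is at most $1/4$ for small $\alpha$. By \eqref{eps}, condition \eqref{G} holds with $G=e^{CD|\lambda|}$. Since $\kappa=\lambda\alpha$, Lemma \ref{lem:amp} applies for small $\alpha$. Hence Lemma \ref{lem:decay} holds with constants independent of $\alpha$.

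\emph{The initial layer.} The free amplitudes are
\[
a^0(\tau)=e^{\frac{i\hbar}2(1-e^{-\tau})\Delta}\,a(0)\big(\cdot-(1-e^{-\tau})\zeta\big).
\]
By \eqref{decay}, $a-a^0$ solves the free equation with a source that is $O(\alpha)$ in $L^2(I;H^2)$. This gives \eqref{early}. We also have
\[
|e^{i\Delta/2}(e^{-i|x|^2/2}u_0)|=|\widehat u_0|,\qquad\int g_\ks^2(1,y-\zeta,\zeta)\,d\zeta=\int f_0^2(x,y)\,dx .
\]
Thus $\|m_k^0(\tau)-\mu_k(0)\|_{X_0}\le Ce^{-\tau}$. Since $\sigma(\tau_0)\le|\lambda|\alpha\tau_0$, we obtain \eqref{late} at $\tau=\tau_0$.

\emph{The slow evolution.} By \eqref{beam},
\[
\partial_\tau(w_k-E_k)+(w_k-E_k)=-w_k\cdot\nabla w_k-\partial_\tau E_k .
\]
By \eqref{E}, \eqref{decay} and \eqref{cont}, the right side is $O(\alpha^2e^{-\alpha\tau}+\alpha e^{-\tau})$ in $W^{1,\infty}$. The initial value is $O(\alpha)$. Hence $\int_0^T\|w_k-E_k\|_{W^{1,\infty}}\le C\alpha$. Moreover,
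\[
|K_\alpha(z)-K_0(z)|\le\alpha\big|\log|z|\big|\big(|z|^{-1}+|z|^{-3/2}\big),
\]
so $\|(K_\alpha-K_0)*m_j\|_{W^{1,\infty}}\le C\alpha$. Equation \eqref{cont} now becomes
\[
\partial_\tau m_k+\sgn(\lambda)\sigma'\dv(m_kK_0*m_j)=\mathcal E_k,\qquad\int_{\tau_0}^T\|\mathcal E_k\|_{X_0}\le C\alpha .
\]
The difference $e_k=m_k-\mu_k(\sigma)$ solves
\[
\partial_\tau e_k+\sgn(\lambda)\sigma'\dv\big(e_kK_0*m_j+\mu_kK_0*e_j\big)=\mathcal E_k .
\]
Since $\mu_k$ is bounded in $X_1$ on $[0,\bar\sigma]$, Lemma \ref{lem:kernel} gives
\[
\Big(\sum_k\|e_k\|_{X_0}\Big)'\le C\sigma'\sum_k\|e_k\|_{X_0}+\sum_k\|\mathcal E_k\|_{X_0}.
\]
Gr\"onwall's inequality proves \eqref{late}.
\end{proof}

\subsection{The threshold}
\begin{proof}[Proof of Theorem \ref{thm:limit}]
For (1), take $\bar\sigma=|\lambda|$ and
\[
D=2+\sup_{k,\,\sigma\le|\lambda|}\|\mu_k(\sigma)\|_{X_0}+\sup_{k,\,\tau}\|m_k^0(\tau)\|_{X_0}.
\]
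For small $\alpha$, Proposition \ref{prop:compare} improves the bound $\|m_k\|_{X_0}\le D$ to $D-1$. So this bound persists, and Lemmas \ref{lem:energy} and \ref{lem:local} show that the solution is global. Estimate \eqref{late} is the stated comparison. The argument of Subsection \ref{sec:scatter} uses only the hypotheses of Proposition \ref{prop:conv}, so it gives the asymptotics.

For (2), suppose that global solutions with uniformly bounded densities exist along a sequence $\alpha\to0$. By conservation of mass, $\|m_k\|_{X_0}\le D$ for some $D$. By uniqueness and Proposition \ref{prop:compare}, for small $\alpha$ they are global beam solutions. Fix $0<\bar\sigma<\sigma_*$. Since $\bar\sigma<|\lambda|$, we have $\bar\sigma=\sigma(\tau)$ for some $\tau$, and $\tau\ge\tau_0$ when $\alpha$ is small. Letting $\alpha\to0$ in \eqref{late} gives $\|\mu_k(\bar\sigma)\|_{X_0}\le D$. This contradicts Lemma \ref{lem:flow}, because $\sigma_*\le|\lambda|<\infty$.
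\end{proof}

\section{Large Vlasov--Riesz solutions for every exponent}\label{sec:radial}
We now prove Theorem \ref{thm:radial}. We take $\alpha_*=\alpha$, so that $\delta$ is the right side of \eqref{crit}. Constants may depend on $\alpha$, $\lambda$ and the data. Note that $\nabla_yE(t,y)=t^2(\nabla_xF)(t,ty)$.

A solution of \eqref{VR} continues as long as its support stays bounded. Indeed, Lemma \ref{lem:kernel} then bounds $\nabla F$, and it bounds higher derivatives of $F$ and $f$ inductively.

\subsection{The scattering criterion and its stability}
\begin{proof}[Proof of Theorem \ref{thm:radial}(1) and (3)]
Suppose that $\|\nabla E\|_{L^\infty}\le\delta$ for $t\ge T_0$. Start the beam system at $t=T_0$, with
\[
w^\zeta=\zeta/T_0,\qquad a^\zeta=g_\ks(T_0,\cdot,\zeta),\qquad\theta_\ks(T_0)=0 .
\]
The preceding arguments are unaffected by this change of initial time. Since $\hbar=0$, Lemma \ref{lem:ric}(2) and \eqref{max} give
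\begin{equation}\label{trap}
\|m_\ks(t)\|_{L^\infty}\le\A_\infty(t)^2\le e\int\sup_yg_\ks^2(T_0,y,\eta)\,d\eta ,
\end{equation}
with no smallness assumption. By Lemmas \ref{lem:energy} and \ref{lem:local}, the beam solution exists as long as the bound on $\nabla E$ holds. For $f_0\in\mathcal G$, the decay estimates follow from \eqref{trap} and Lemma \ref{lem:kernel}, and \eqref{asK} follows as in Subsection \ref{sec:scatter}. This proves (1).

For (3), let $f_0\in\mathcal G$, and choose $T_0$ with $\sup_{t\ge T_0}\|\nabla E\|_{L^\infty}<\delta$. Let $\tilde f_0$ be close to $f_0$ in $L^\infty$ and supported in a fixed ball. The difference $\tilde f-f$ solves a transport equation with source $(F-\tilde F)\cdot\nabla_vf$. While the supports are bounded, $\|\tilde F-F\|_{W^{1,\infty}}\les\|\tilde f-f\|_{L^\infty}$. By Gr\"onwall's inequality, on each compact time interval $\tilde f$ exists, has uniformly bounded support, and tends to $f$ in $L^\infty$ as $\tilde f_0\to f_0$.

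In particular, the right side of \eqref{trap} for $\tilde f$ is bounded uniformly over small perturbations. As long as $\|\nabla\tilde E\|_{L^\infty}\le\delta$ after $T_0$, we therefore have $\|\nabla\tilde E\|_{L^\infty}\le C_1t^{-\alpha}$, with $C_1$ uniform as well. Choose $T_1\ge T_0$ with $C_1T_1^{-\alpha}\le\delta/2$. Then take the perturbation so small that $\|\nabla\tilde E\|_{L^\infty}\le\delta$ on $[T_0,T_1]$. By continuity this bound persists for all later times. Hence $\tilde f_0\in\mathcal G$.
\end{proof}

\subsection{Spherically symmetric data}
\begin{proof}[Proof of Theorem \ref{thm:radial}(2)]
Let $f_0$ be spherically symmetric and supported in $\{|x|,|v|\le R_0\}$. By uniqueness the symmetry persists, so $F=\nu(t,|x|)\,x$. The divergence theorem on the ball of radius $|x|$, together with \eqref{pinch}, gives
\begin{equation}\label{nu}
0\le\nu(t,|x|)\le C\int\frac{\rho(t,x')}{(|x|+|x'|)^{2+\alpha}}\,dx' .
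\end{equation}
Let $(X,V)$ be a characteristic in the support. Each component $\xi=X\cdot e$ solves $\ddot\xi=\nu\xi$. Hence $|\xi|$ and $|X|$ are convex in time.

\emph{Step 1: the mass near the center.} We claim that
\begin{equation}\label{mass}
\int_{|x|\le r}\rho(t,x)\,dx\le C(r/t)^3\qquad\text{for }r\ge1 .
\end{equation}
This is trivial for $r\ge t/3$. Otherwise set $T=t/(3r)$, so that $1+2T\le t$. If $|X(t)|\le r$, convexity gives $|X|\le R_0+1$ on $[1,1+2T]$.

Let $e$ be the direction of $V(1+T)$, and let $\xi=X\cdot e$. If $\xi(1+T)\ge0$, then $\xi(1+2T)\ge T|V(1+T)|$. If $\xi(1+T)<0$, then $\xi(1)\le-T|V(1+T)|$. In both cases $|V(1+T)|\le(R_0+1)/T$. So at time $1+T$ all these characteristics lie in a set of phase-space volume $CT^{-3}$. Since $f$ is bounded and the flow preserves volume, \eqref{mass} follows.

\emph{Step 2: velocities and global existence.} On a compact interval of existence $[1,T']$, let
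\[
\Xi=1+\sup\Big\{\frac{t|v|}{1+|x|}:\ 1\le t\le T',\ (x,v)\in\operatorname{supp}f(t)\Big\}.
\]
Then $\rho\le C\Xi^3t^{-3}$ on $\{|x|\le1\}$. Splitting at $|x'|=1/\Xi$ and using \eqref{mass} with $r=1$, we get
\[
\int_{|x'|\le1}\rho\,|x'|^{-1-\alpha}dx'\le C\Xi^{1+\alpha}t^{-3}.
\]
A dyadic sum based on \eqref{mass} and conservation of mass gives $\int_{|x'|\ge1}\rho\,|x'|^{-2-\alpha}dx'\le Ct^{-2-\alpha}$. Hence, by \eqref{nu},
\begin{equation}\label{force}
|F(t,x)|\le C\,\Xi^{1+\alpha}\,t^{-2-\alpha}(1+|x|).
\end{equation}

Fix $t\le T'$ and put $D=1+|X(t)|$ and $\ell=\frac t2\Xi^{-(1+\alpha)/2}$. By convexity, $|X|\le CD$ on $[1,t]$. If $\ell\le t-1$, Taylor's formula on $[t-\ell,t]$ gives
\[
|V(t)|\le CD\big(\ell^{-1}+\ell\,\Xi^{1+\alpha}t^{-2}\big)\le CD\,\Xi^{(1+\alpha)/2}/t .
\]
If $\ell>t-1$, then $t<2$, and the same bound follows by integrating \eqref{force} from time $1$. Thus $\Xi\le C\Xi^{(1+\alpha)/2}$. Since $\alpha<1$, we conclude that $\Xi\le C$, independently of $T'$.

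Gr\"onwall's inequality and \eqref{force} now give $|X|\le Ct$. So $|F|\le Ct^{-1-\alpha}$ on the support, and the solution is global. Since $\frac d{dt}(tV-X)=tF$, the momentum $\eta=tv-x$ satisfies
\begin{equation}\label{eta}
|\eta|\le Ct^{1-\alpha}\qquad\text{on the support.}
\end{equation}
The bound on $\Xi$ also extends \eqref{mass} to $r<1$. That is,
\begin{equation}\label{center}
\int_{|y|\le r}m_\ks(t,y)\,dy\le Cr^3\qquad\text{for all }r>0 .
\end{equation}

\emph{Step 3: the gradient of the force.} Write $X(t)=c(t)X(1)+b(t)V(1)$, where $\ddot b=\nu b$, $b(1)=0$ and $\dot b(1)=1$. Then $b\ge t-1$. The angular momentum $\mathcal L=X\wedge V$ is conserved, and $X(1)\wedge X(t)=b(t)\mathcal L$. Hence $|\mathcal L|\le R_0|X(t)|/(t-1)$.

Since $y\wedge\eta=\mathcal L$, the component of $\eta$ orthogonal to $y$ is at most $2R_0$ for $t\ge2$. With \eqref{eta}, this gives $\|m_\ks(t)\|_{L^\infty}\le Ct^{1-\alpha}$ for $t\ge2$.

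Now consider a ball of radius $r$ centered at $y$. If $r\ge|y|/2$, its mass is at most $C\min\{r^3,1\}$ by \eqref{center}. If $r<|y|/2$, it covers at most a fraction $C(r/|y|)^2$ of each sphere about the origin. Its mass is then at most $C(r/|y|)^2\min\{|y|^3,1\}$. In both cases the mass is at most $Cr^2$. Summing over dyadic $r$, we obtain
\[
\|\nabla E(t)\|_{L^\infty}\le Ct^{-\alpha}\sum_{r\in2^{\mathbb Z}}r^{-2-\alpha}\min\{r^2,\;t^{1-\alpha}r^3\}\le Ct^{-\alpha}t^{\alpha(1-\alpha)}=Ct^{-\alpha^2}.
\]
This tends to zero, so \eqref{crit} holds and $f_0\in\mathcal G$.
\end{proof}

\end{document}
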